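\documentclass[preprint,3p,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\osp}[1]{\ensuremath{\mathfrak{osp}(#1|1)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{frontmatter}

\title{On eleven-dimensional Supergravity as an exact limit\\ of a Chern--Simons Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Chern--Simons Lagrangian whose dominant term, when a length $l$ goes to zero,
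is that of Cremmer--Julia--Scherk (CJS) supergravity.
After the elimination of auxiliary one-forms the agreement is exact, and it includes the three-form,
its couplings to the gravitino and all four-fermion terms.
The gauge superalgebra can be taken to be $\osp{96}\oplus\mathfrak{so}(10,2)$, or the simple superalgebra \osp{592},
and the connection is the only field.
Earlier constructions gave either a resemblance at vanishing three-form or the bosonic sector alone,
in both cases at a subdominant order.
We also prove that, with the usual scaling of the elfbein and the gravitino,
no direct sum of copies of \osp{32} gives the CJS four-fermion terms, for any invariant polynomial.
Both results concern Lagrangians rather than their spaces of solutions.
\end{abstract}

\begin{keyword}
Chern--Simons theories \sep Supergravity \sep Lie superalgebras
\end{keyword}

\end{frontmatter}

\section{Introduction}
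\label{sec:intro}

Cremmer, Julia and Scherk (CJS) suggested in 1978 that their eleven-dimensional supergravity
might have a geometric origin in the superalgebra \osp{32}~\cite{Cre78}.
Two decades later, R.~Troncoso and J.~Zanelli (TZ) built a Chern--Simons (CS) gauge theory on that superalgebra~\cite{Tro97,Tro98},
and P.~Ho\v{r}ava conjectured that CJS supergravity is the low-energy limit of a CS theory for two copies of it~\cite{Hor97}
(see also Refs.~\cite{Ban01,Nas03,Fer15}).

Two works come closest to connecting the Lagrangians.
F.~Izaurieta and E.~Rodr\'{\i}guez~\cite{Iza11} expanded the TZ Lagrangian in powers of an inverse length $1/l$,
and found that the third term, of order $l^{-9}$, resembles the CJS Lagrangian.
Their comparison omits the three-form $A_3$, and several coefficients differ.
They asked whether a more general invariant polynomial would remove the differences,
and conjectured that CJS supergravity is a truncation of a larger theory such as that of TZ.
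D.~Camarero, J.~A.~de~Azc\'arraga and J.~M.~Izquierdo~\cite{Cam17} then obtained the bosonic sector exactly, again at the third order.
They added an elementary three-form to the $\mathfrak{sp}(32)$ connection, so their action is a generalized CS action.
They reported that the construction fails when the gravitino is included,
and gave arguments against Ho\v{r}ava's version of it.

In this paper we obtain the complete CJS Lagrangian from an ordinary CS form.

We first show that \osp{32} cannot serve.
For any number of copies, any invariant polynomial and any Lorentz-covariant choice of dimensionless auxiliary one-forms,
the four-fermion terms at order $l^{-9}$ are wrong (Theorem~\ref{thm:nogo}).
Our main result is that a larger superalgebra does work (Theorem~\ref{thm:main}).
For $\osp{96}\oplus\mathfrak{so}(10,2)$ we give an invariant polynomial and a linear parametrization of the whole connection such that
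the orders $l^{-11}$ and $l^{-10}$ vanish, while the order $l^{-9}$ is a first-order Lagrangian for CJS supergravity.

Several ingredients are borrowed.
The use of a five-index one-form as the auxiliary field of $A_3$, and the shape of our invariant polynomial, come from Ref.~\cite{Cam17}.
Composite three-forms go back to R.~D'Auria and P.~Fr\'e~\cite{DAu82},
and $A_3$ appears as a CS three-form in Refs.~\cite{Hor97,Dia03}.
Suppressing unwanted components of a connection by powers of $l$ was used in Ref.~\cite{Iza09} to obtain General Relativity,
and the possibility of reaching CJS supergravity in a similar way was raised there.
The new step is to let the elfbein permute three copies of the spinor space cyclically.
This removes the cosmological term, and it provides auxiliary fields whose couplings to the gravitino are not available in \osp{32}.

Section~\ref{sec:setup} fixes the notation and section~\ref{sec:main} states the results.
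Their scope is discussed in section~\ref{sec:final}.
The proofs, which need no computer algebra, are given in~\ref{sec:app}.

\section{A brief look at the two Lagrangians}
\label{sec:setup}

We use mostly plus signature and real Dirac matrices with $\Gamma_0\Gamma_1\cdots\Gamma_{10}=1$.
The elfbein is invertible, $\vol=e^0\cdots e^{10}$, and $\alpha\,{\ast\alpha}=|\alpha|^2\,\vol$.
Wedge products are understood, and $\simeq$ means equality up to an exact form.
Signs follow the total parity (form degree plus Grassmann parity), so $e^a$ is odd and the gravitino one-form $\psi$ is even.
We write\footnote{The overall sign of the charge conjugation matrix $C$ is the one that gives the gravitino its physical kinetic term.
Nothing below depends on it.}
\begin{equation}
E=e^a\Gamma_a,\qquad \omega=\tfrac14\omega^{ab}\Gamma_{ab},\qquad R=\dd\omega+\omega^2,\qquad
\bar\psi=\psi^{T}C,\qquad u_k=\bar\psi E^k\psi .
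\end{equation}
A bilinear $\bar\psi\Gamma_{a_1\cdots a_k}\psi$ vanishes unless $k\equiv1,2 \pmod 4$.

With $G=\dd A_3$ and $\hat G=G-\frac12u_2$, the CJS Lagrangian is
\begin{align}
\cL_{\text{CJS}}={}&\frac1{72}\tr(RE^9)+2\bar\psi E^8\DD\psi-28\left(T^ae_a+\tfrac14u_1\right)u_6\nonumber\\
&-84\left(G-\tfrac14u_2\right)u_5-7!\,\hat G\,{\ast\hat G}-840\,A_3G^2 .
\label{eq:CJS}
\end{align}
Here $T^a=\DD e^a$, and $\omega$ is an independent field.
This is the Lagrangian of Refs.~\cite{DAu82,Jul99} [see eq.~(2.45) of Ref.~\cite{Ban04}],
written in our conventions and with its auxiliary zero-form eliminated.\footnote{To compare normalizations, set $A_3=2A_3'$.
The bosonic part is then $8!\,[R^{ab}{}_{ab}\vol-\frac12G'{\ast G'}-\frac16A_3'G'^2]$.
The terms linear in $G$ extend $\DD$ in the gravitino term to
$\DD+\frac1{288}e^a(\Gamma_a{}^{bcde}-8\delta_a^b\Gamma^{cde})G'_{bcde}$.
Both expressions are as in Ref.~\cite{Gau02}.}

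An \osp{2m} connection and its curvature are the supermatrices
\begin{equation}
\bm A=\begin{bmatrix}\Omega&\Psi\\ \bar\Psi&0\end{bmatrix},\qquad
\bm F=\begin{bmatrix}\dd\Omega+\Omega^2+\Psi\bar\Psi&\DD_\Omega\Psi\\ -\DD_\Omega\bar\Psi&0\end{bmatrix},
\end{equation}
where $\Omega$ takes values in $\mathfrak{sp}(2m)$ and $\bar\Psi$ is the symplectic conjugate of $\Psi$.
With our sign rule, products are ordinary matrix products, and the supertrace of an odd form is the ordinary trace.
For even $n$, the CS form with $\dd Q_{2n-1}=\Str\bm F^n$ is
\begin{equation}
Q_{2n-1}(\bm A)=n\int_0^1dt\,\Str\left(\bm A\bm F_t^{\,n-1}\right),
\label{eq:Q}
\end{equation}
where $\bm F_t$ is the curvature of $t\bm A$.
The even supertraces generate all invariant polynomials of \osp{2m}~\cite{Ser99}.
The general TZ Lagrangian is therefore a linear combination of
\begin{equation}
Q_{11},\qquad Q_3\,\dd Q_7,\qquad Q_3(\dd Q_3)^2 .
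\label{eq:three}
\end{equation}

\section{CJS Supergravity from a CS Lagrangian}
\label{sec:main}

A superscript $(p)$ will denote the coefficient of $l^{-p}$.
The dominant terms of a CS form have a closed expression.

\begin{proposition}
\label{prop:exp}
Let $\Omega=\cE/l+\varpi$ and $\Psi=\xi/\sqrt l$.
Put $\mathcal R=\dd\varpi+\varpi^2$, $\tau=\DD_\varpi\cE$ and $U_k=\bar\xi\cE^k\xi$. Then
\begin{gather}
Q_{2n-1}^{(2n-1)}=\frac n{2n-1}\tr\cE^{2n-1},\qquad
Q_{2n-1}^{(2n-2)}\simeq\frac n2\tr(\cE^{2n-3}\tau)+nU_{2n-3},\label{eq:top}\\
\begin{aligned}
Q_{11}^{(9)}\simeq{}&\frac{10}3\tr(\mathcal R\cE^9)+\frac23\sum_{j=0}^3(4-j)\tr(\cE^{7-2j}\tau\cE^{2j}\tau)\\
&+6\,\bar\xi\cE^8\DD_\varpi\xi+6\sum_{j=0}^3\bar\xi\cE^{2j}\tau\cE^{7-2j}\xi+6\,(U_1U_6+U_2U_5).
\end{aligned}\label{eq:nine}
\end{gather}
\end{proposition}

Let $b=b^{abcde}\Gamma_{abcde}$ be the five-index one-form.
For $\cE=E+b$, these formulas determine the orders $l^{-11}$, $l^{-10}$ and $l^{-9}$ of all three forms~(\ref{eq:three}),
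without the restriction $b=0$ under which the traces were evaluated in Ref.~\cite{Iza11}.
At $b=0$ only $Q_{11}$ reaches the order $l^{-9}$, where it reduces to\footnote{The normalization of Ref.~\cite{Iza11} corresponds to $E\to E/2$.
The two terms quadratic in $\psi$ then reproduce, up to sign, the coefficients $945$ and $135/2$ found there.
For the Einstein--Hilbert term we obtain $5/96$ instead of $1/3584$, and our quartic term contains no Hodge dual.}
\begin{equation}
Q_{11}^{(9)}\simeq\frac{10}3\tr(RE^9)+6\bar\psi E^8\DD\psi+24\,T^ae_au_6+12\,u_1u_6 .
\label{eq:TZ9}
\end{equation}

A term-by-term comparison of eqs.~(\ref{eq:CJS}) and~(\ref{eq:TZ9}) is not decisive.
The torsion term changes under shifts of $\omega$, other auxiliary fields may contribute to the quartic terms,
and these obey Fierz identities.
The following result takes all three effects into account.

\begin{theorem}
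\label{thm:nogo}
Consider the CS Lagrangian of any invariant polynomial of degree six on a finite direct sum of copies of \osp{32}.
In the $i$-th copy set
\begin{equation}
\Omega_i=\frac{\lambda_i}{l}E+\omega+w_i,\qquad \Psi_i=\frac{\mu_i}{\sqrt l}\psi,\qquad \bar\Psi_i=\pm\frac{\mu_i}{\sqrt l}\bar\psi ,
\label{eq:class}
\end{equation}
where $\lambda_i,\mu_i$ are constants and the one-form $(w_i)$ ranges over any fixed Lorentz-invariant subspace of $\bigoplus_i\mathfrak{sp}(32)$.
Suppose that the equations for $\omega$ and $w_i$ derived from the term of order $l^{-9}$ can be solved for arbitrary $e^a$ and $\psi$.
Then the resulting Lagrangian for $e^a$ and $\psi$ is not a nonzero multiple of the second-order CJS Lagrangian at $A_3=0$,
even up to exact forms and constant rescalings of the fields.
\end{theorem}

If those equations cannot be solved, they impose algebraic constraints on $\psi$, which CJS supergravity does not have.
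Further fields do not help, as long as the match is required to hold when they and $A_3$ vanish together.
The theorem thus answers the question of Ref.~\cite{Iza11} on general invariant polynomials in the negative.
It contains the failure reported in Ref.~\cite{Cam17} for one copy,
and it excludes the $l^{-9}$ version of Ho\v{r}ava's conjecture discussed there.

We now turn to \osp{96}. Write $\mathbb R^{96}=\mathbb R^3\otimes\mathbb R^{32}$ and define
\begin{equation}
M=\begin{bmatrix}0&0&1\\1&0&0\\0&1&0\end{bmatrix},\qquad
\eta=\begin{bmatrix}0&\epsilon&1\\ \epsilon&1&0\\1&0&\epsilon\end{bmatrix},\qquad
v=\begin{bmatrix}1\\0\\0\end{bmatrix},\qquad
P=\frac{3vv^T\eta-\epsilon M^2-M}{\epsilon^2},
\end{equation}
\begin{equation}
N_1=P+z_1\epsilon M,\qquad N_2=\frac{M^2}{\epsilon}+z_2\epsilon M,\qquad
N_3=50\cdot\one+7P-44\frac{M^2}{\epsilon}+z_3\epsilon M .
\end{equation}
The real constants are
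\begin{equation}
p=\frac{18885}{3136},\quad \epsilon^3=-\frac{13}p,\quad z_1=-\frac{3945}{12544},\quad z_2=\frac{4113}{100352},\quad
z_3=\frac1{88}\left(7p+\frac{6625}3\right).
\label{eq:const}
\end{equation}
Since $\det\eta=-1-\epsilon^3\neq0$, we may take $240\,\eta\otimes C$ as the symplectic form.
The matrices $\eta M$ and $\eta N_i$ are symmetric.
Hence the tensor product of $\one$, $M$ or $N_i$ with a Dirac matrix of rank $1$, $2$ or $5$ belongs to $\mathfrak{sp}(96)$.

Let $\mathfrak h$ be any simple Lie algebra containing $\mathfrak{so}(10,2)$ or $\mathfrak{so}(12)$,
for instance $\mathfrak{so}(10,2)$ itself or $\mathfrak e_8$.
Let $\bm a$ be an $\mathfrak h$ connection with curvature $\bm f$, and put $X=\tr_{\mathfrak h}\bm f^2$, where $\tr_{\mathfrak h}$ is a nondegenerate trace.
Our CS Lagrangian for $\osp{96}\oplus\mathfrak h$ is
\begin{equation}
\cL_{\text{CS}}=Q_{11}(\bm A)-63\,Q_7(\bm A)\,X-604800\,Q_3(\bm a)\,X^2 .
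\label{eq:LCS}
\end{equation}
Its couplings do not depend on $l$. We parametrize the connection as
\begin{align}
\Omega&=\frac1lM\otimes E+\one\otimes\omega+N_1\otimes\kappa_1+N_2\otimes\kappa_2+N_3\otimes b+l^2\rho,\nonumber\\
\Psi&=\frac1{\sqrt l}\,v\otimes\psi+l^{3/2}\chi,\qquad\qquad \bm a=\frac1l\,a .
\label{eq:conn}
\end{align}
Here $\kappa_i=\frac14\kappa_i^{ab}\Gamma_{ab}$, while $\rho$ and $\chi$ run over Lorentz-invariant complements of the other components.
For each $l>0$ this is an invertible linear change of variables, so the full gauge invariance is retained.

To state the result, define
\begin{gather}
(W,W')=\frac1{72}\tr(WW'E^9),\qquad \kappa_J=\kappa_2-4\kappa_1,\qquad \kappa_Y=18\kappa_2-66\kappa_1,\\
J(\kappa)=\tfrac14\kappa^{ab}e^{c_1}\cdots e^{c_8}\,\bar\psi\Gamma_{abc_1\cdots c_8}\psi,\qquad
Y(\kappa)=\kappa^{ab}e_be_a\,u_6 .
\end{gather}
We call $a$ \emph{regular} if the $55$ commutators $[a_\mu,a_\nu]$, $\mu<\nu$, are linearly independent at each point.

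\begin{theorem}
\label{thm:main}
Set $A_3=\frac23\tr_{\mathfrak h}a^3$. Then $\cL_{\text{\upshape CS}}\simeq720\,l^{-9}\cL_\ast+O(l^{-8})$ as $l\to0$, where
\begin{align}
\cL_\ast={}&\frac1{72}\tr(RE^9)+2\bar\psi E^8\DD\psi+8\,T^ae_au_6+480\,u_2u_5-84\,Gu_5-840\,A_3G^2\nonumber\\
&+525\,(b,b)-\frac{105}2\hat G\tr(bE^6)\nonumber\\
&+\frac{324\,(\kappa_J,\kappa_J)+896\,(\kappa_J,\kappa_Y)}{448^2}+2J(\kappa_J)+2Y(\kappa_Y).
\label{eq:Lstar}
\end{align}
The equations of $\cL_\ast$ for $\omega$, $\kappa_1$, $\kappa_2$ and $b$ determine these fields algebraically and uniquely.
Substituting the solution gives, up to an exact form, the second-order CJS Lagrangian, to all orders in $\psi$ and $A_3$.
For regular $a$, the remaining equations of $\cL_\ast$ are the CJS equations.
Every three-form comes locally from a regular $a$.
\end{theorem}

The Hodge dual arises only when $b$ is eliminated.
The direct sum is also inessential.

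\begin{corollary}
\label{cor:simple}
The same limit is obtained from the CS Lagrangian of the simple superalgebra \osp{592} with invariant polynomial
\begin{equation}
\Str\bm F^6-63\Str\bm F^4\Str\bm F^2-\left(604800-\frac{63}{200}+\frac1{28800}\right)(\Str\bm F^2)^3 .
\label{eq:simple}
\end{equation}
\end{corollary}

\section{Discussion}
\label{sec:final}

We have shown that the whole CJS Lagrangian is the dominant term of a CS Lagrangian.
In this sense the truncation conjecture of Ref.~\cite{Iza11} holds for a larger orthosymplectic superalgebra,
and it fails for the TZ theory itself.

Two limitations should be kept in mind.
First, as in Refs.~\cite{Iza11,Cam17}, the coefficient of $l^{-9}$ is extracted before the fields are varied.
The equations for $\rho$ and $\chi$ are lost in the limit, and CJS solutions do not satisfy them.
Indeed, the CS equation for $\Omega$ begins with $6\,l^{-10}M\otimes E^{10}\neq0$,
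so CJS solutions are not limits of source-free CS solutions in the variables~(\ref{eq:conn}).
Ref.~\cite{Hor97} deals with a term of this kind by coupling the connection to a current, a step we have not examined.

Second, the constants in eqs.~(\ref{eq:const}) and~(\ref{eq:LCS}) were chosen to give the CJS couplings.
The limit is locally supersymmetric because it equals CJS supergravity.
We have not derived that supersymmetry from the gauge transformations, and Ref.~\cite{Cam17} explains why one should not expect to.

The proofs show what goes wrong with \osp{32}.
There, each Lorentz type of auxiliary field couples to one fixed combination of gravitino bilinears, however many copies are used.
In \osp{96} the auxiliary fields need not commute with $M$, and a second combination becomes available.
We do not know whether $\osp{64}\oplus\mathfrak h$ would be enough.

\appendix

\section{Detailed calculation of the dominant terms}
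\label{sec:app}

\subsection{Expanding the CS form in powers of $1/l$}

We split $Q_{2n-1}(\bm A)$ into transgressions along $\varpi\to\Omega\to\bm A$, as in Ref.~\cite{Iza06}.
Apart from $Q_{2n-1}(\varpi)$, which is of order $l^0$, the bosonic part is
\begin{equation}
\frac nl\int_0^1dt\,\tr\left[\cE\left(\mathcal R+\frac tl\tau+\frac{t^2}{l^2}\cE^2\right)^{n-1}\right].
\end{equation}
Expanding the power and integrating gives the bosonic terms of eqs.~(\ref{eq:top}) and~(\ref{eq:nine}).

Let $F_\Omega=\mathcal R+\tau/l+\cE^2/l^2$.
The part of the second transgression that is quadratic in $\Psi$ is (cf.\ Ref.~\cite{Tro97})
\begin{equation}
\frac n2\left(\bar\Psi F_\Omega^{n-2}\DD_\Omega\Psi-\DD_\Omega\bar\Psi\,F_\Omega^{n-2}\Psi\right)=n\,\bar\Psi F_\Omega^{n-2}\DD_\Omega\Psi ,
\end{equation}
since an even power of $F_\Omega$ is antisymmetric once an index is lowered.
Expanding this gives the terms quadratic in $\xi$.

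A monomial of $Q_{2n-1}$ with $2s$ spinors is at most of order $l^{-(2n-1-s)}$.
It reaches that order only if it contains neither $\dd$ nor $\varpi$.
The only remaining contribution is therefore the quartic term of $\frac6{11}\tr\bm A^{11}$, the derivative-free part of $Q_{11}$.
By cyclicity it equals $3\sum_{j+k=7}U_jU_k$.
Since $U_k=0$ for $k\equiv0,3\pmod4$, Proposition~\ref{prop:exp} follows.

We shall use it with $\varpi=\mathring\omega+w$, where $\mathring\omega$ is the torsion-free spin connection and $\mathring\DD\cE=0$.
Then $\tau=w\cE+\cE w$ and $\mathcal R=\mathring R+\mathring\DD w+w^2$, and the term with $\mathring\DD w$ is exact.
As $\tr(w\cE^kw\cE^{9-k})$ is symmetric under $k\to9-k$, we obtain
\begin{gather}
Q_7^{(6)}\simeq4\tr(w\cE^6)+4U_5,\qquad Q_{11}^{(10)}\simeq6\tr(w\cE^{10})+6U_9,\label{eq:sub}\\
\begin{aligned}
Q_{11}^{(9)}\simeq{}&\frac{10}3\tr(\mathring R\cE^9)+6\,\bar\xi\cE^8\mathring\DD\xi+6\,(U_1U_6+U_2U_5)\\
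&+3\sum_{k=0}^9\tr(w\cE^kw\cE^{9-k})+6\sum_{k=0}^8\bar\xi\cE^{8-k}w\cE^k\xi .
\end{aligned}\label{eq:master}
\end{gather}

\subsection{Reducing the Dirac algebra to commuting variables}
\label{sec:theta}

The identities of this subsection are algebraic and covariant.
We may therefore use a complex orthonormal frame, $a=1,\dots,11$, with $\Gamma_a^2=1$.
The quantities $\theta_a=e^a\Gamma_a$ (no sum) commute with each other, square to zero, and have product $\vol$.
For a set $I$ of indices, let $\Gamma_I$ and $e^I$ be the ordered products, and put $x=\sum_{a\in I}\theta_a$ and $y=E-x$. Then
\begin{equation}
\Gamma_IE=(-1)^{|I|}(y-x)\Gamma_I .
\label{eq:move}
\end{equation}

Let $W$ be a one-form valued in the Dirac matrices of rank $r\in\{1,2,5\}$.
We have $e^a\Gamma_L=\pm\theta_a\Gamma_I$, where $I$ is the symmetric difference $L\triangle\{a\}$.
Hence $W$ is uniquely a sum of \emph{blocks} $\beta\Gamma_I$, with $\beta=\sum_a\beta_a\theta_a$, of two kinds:
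\begin{itemize}
\item $|I|=r-1$ and $a\notin I$, with $d=12-r$ variables $\beta_a$;
\item $|I|=r+1$ and $a\in I$, with $d=r+1$ variables $\beta_a$.
\end{itemize}
Let $K_j(k;n)$ denote the coefficient of $z^j$ in $(1-z)^k(1+z)^{n-k}$.

\paragraph{Quadratic terms}
In $\tr(WE^kW'E^{9-k})$, two blocks $I$ and $I'$ contribute a multiple of $\tr(\Gamma_I\Gamma_{I'})\vol$.
This vanishes unless $I'$ is $I$ or its complement.
No two of the possible sizes $0,2;1,3;4,6$ add up to $11$.
Different blocks, and in particular different ranks, therefore do not mix.

Within a block, $\Gamma_I\beta'\Gamma_I=\varsigma\beta'$, with $\varsigma=-1$ for $r=2$ and $\varsigma=1$ for $r=1,5$.
By eq.~(\ref{eq:move}) the trace is
$\varsigma(-1)^{(r-1)k}\tr[\beta\beta'(y-x)^k(y+x)^{9-k}]$.
For both kinds of block, only the monomial $x^{r-1}y^{10-r}$ survives. Thus
\begin{gather}
\tr(WE^kW'E^{9-k})=72\,t_k\,(W,W'),\qquad t_k=(-1)^{(r-1)k}K_{r-1}(k;9)\Big/\binom9{r-1},\label{eq:tk}\\
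(W,W')=4\cdot8!\,\varsigma\,\vol\sum_I\sum_{a\neq c}\beta_a\beta'_c .\label{eq:form}
\end{gather}
The $d\times d$ matrix $1-\delta_{ac}$ has inverse $\frac1{d-1}-\delta_{ac}$, so the form~(\ref{eq:form}) is nondegenerate.

A \emph{source} is a linear functional $S(W)=\vol\sum_I\sum_as_a\beta_a$.
The stationary value of $(W,W)+2S(W)$ is $-S\cdot S$, where
\begin{equation}
S\cdot S'=\frac{\varsigma\,\vol}{4\cdot8!}\sum_I\left[\frac{(\sum_as_a)(\sum_as'_a)}{d-1}-\sum_as_as'_a\right].
\label{eq:inv}
\end{equation}

\paragraph{Linear terms}
Eq.~(\ref{eq:move}) also gives
\begin{equation}
\bar\psi E^{8-k}WE^k\psi=(-1)^{(r-1)k}\sum_jK_j(k;8)\,S_j(W),\qquad
S_j(W)=\sum_I\bar\psi\,\beta x^jy^{8-j}\Gamma_I\psi .
\label{eq:Sj}
\end{equation}
The Dirac matrix in $S_j$ has rank $r+8-2j$, and $j\le r$.
Hence only $S_0$ survives for $r=1$, only $S_0$ and $S_2$ for $r=2$, and only $S_2$ and $S_4$ for $r=5$.

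For $r=2$ we have $S_0=J$ and $2S_2=Y$.
To see the second equality, note that a block $\kappa=\beta\Gamma_I$ produces the torsion $T=\kappa E+E\kappa=2\beta x\Gamma_I$.
It follows that $T^ae_a=\frac12(TE+ET)=2\beta x^2\Gamma_I$.
From now on $S_2$ and $S_4$ refer to $r=5$.

The numbers we need are listed below.
The first two rows are symmetric under $k\to9-k$, and the last two under $k\to8-k$.
\begin{center}
\begin{tabular}{lrrrrr}
\toprule
$k$&0&1&2&3&4\\
\midrule
$9\,t_k$ for $r=2$&9&$-7$&5&$-3$&1\\
$126\,t_k$ for $r=5$&126&14&$-14$&$-6$&6\\
$K_2(k;8)$&28&14&4&$-2$&$-4$\\
$K_4(k;8)$&70&0&$-10$&0&6\\
\bottomrule
\end{tabular}
\end{center}
Let $\Sigma_r$ be the sum of the bilinears~(\ref{eq:Sj}) over $k=0,\dots,8$, and let $\Sigma'_r$ be their sum over $k=1,4,7$.
The table gives $\bar\psi E^8\kappa\psi=J+14Y$, and
\begin{equation}
\Sigma_2=J+18Y,\quad \Sigma_2'=-J-16Y,\quad \Sigma_5=84S_2+126S_4,\quad \Sigma_5'=24S_2+6S_4 .
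\label{eq:Sigma}
\end{equation}

Two evaluations will be needed.
The source $Y$ lives on the blocks with $|I|=3$.
There $y^8\Gamma_I=8!\,{\ast e^I}$, so that $J=8!\,(\bar\psi\beta\psi)\,{\ast e^I}$, while $Y=-4(\sum_a\beta_a)\,e^Iu_6$.
The components $s_a$ of $J$ add up to $8!$ times the coefficient of $e^I$ in $u_1$.
Eq.~(\ref{eq:inv}) with $d=3$ then yields
\begin{equation}
J\cdot Y=\tfrac12u_1u_6 .
\label{eq:JY}
\end{equation}
Next, $S_2(b)$ and $\tr(bE^6)$ live on the blocks with $|I|=4$.
There $\beta y^6\Gamma_I=6!\,(\sum_a\beta_a)\,{\ast e^I}$, and so
\begin{equation}
\tr(bE^6)=32\cdot6!\sum_{|I|=4}\Big(\sum_a\beta_a\Big){\ast e^I},\qquad S_2(b)=\frac1{32}u_2\tr(bE^6).
\label{eq:S2}
\end{equation}

\subsection{The CJS Lagrangian in second-order form}

We need one Fierz identity,
\begin{equation}
u_1u_6=u_2u_5 .
\label{eq:Fierz}
\end{equation}
The components $\psi^\alpha$ commute, so it suffices to check it on an open set of ordinary real spinors.
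The spinors with timelike $\bar\psi\Gamma^a\psi$ form such a set.
Each of them is Lorentz equivalent to $\zeta+\zeta^\ast$, with $\Gamma_{2j-1}\Gamma_{2j}\zeta=i\zeta$ for $j=1,\dots,5$~\cite{Bry00,Gau02}.
Take $C=\Gamma^0$ and $2|\zeta|^2=1$, and put $\vartheta=e^1e^2+\dots+e^9e^{10}$.
Then $\Gamma^0\zeta=i\zeta$, and
\begin{equation}
\sum_k\frac{u_k}{k!}=\operatorname{Re}\left[(e^0+i)\left(\exp(i\vartheta)+\Upsilon\right)\right],
\end{equation}
where the five-form $\Upsilon$ has one leg in each of the five planes, so that $\vartheta\Upsilon=0$.
Both sides of eq.~(\ref{eq:Fierz}) thus equal $120\,e^0\vartheta^3$.

Now put $\omega=\mathring\omega+\kappa_0$, so that $T^ae_au_6=Y(\kappa_0)$.
Eqs.~(\ref{eq:master}), (\ref{eq:Sigma}) and~(\ref{eq:Fierz}) give eq.~(\ref{eq:TZ9}).
In eq.~(\ref{eq:CJS}) the terms with $Y(\kappa_0)$ cancel, leaving $(\kappa_0,\kappa_0)+2J(\kappa_0)$.
Eliminating $\kappa_0$ and using eq.~(\ref{eq:Fierz}), we find the second-order CJS Lagrangian
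\begin{equation}
\frac1{72}\tr(\mathring RE^9)+2\bar\psi E^8\mathring\DD\psi-J\cdot J+14\,u_1u_6-84\,Gu_5-7!\,\hat G\,{\ast\hat G}-840\,A_3G^2 .
\label{eq:second}
\end{equation}

\subsection{Taking the limit for \osp{96}}

We now prove Theorem~\ref{thm:main}.
A monomial of $\cL_{\text{CS}}$ has at most eleven factors, and its spinors come in pairs.
Any monomial containing $\rho$ or $\chi$ is therefore $O(l^{-8})$.
For the others we use eqs.~(\ref{eq:sub}) and~(\ref{eq:master}) with
\begin{equation}
\cE=M\otimes E,\qquad \xi=v\otimes\psi,\qquad w=\one\otimes\kappa_0+N_1\otimes\kappa_1+N_2\otimes\kappa_2+N_3\otimes b .
\end{equation}
Put $m_k=v^T\eta M^kv$, so that $U_k=240\,m_ku_k$. Since $M^3=\one$,
\begin{equation}
(\tr M^k,\;m_k)=(3,0),\ (0,\epsilon),\ (0,1)\qquad\text{for }k\equiv0,\ 1,\ 2\pmod 3 .
\end{equation}

\paragraph{Higher orders}
The order $l^{-11}$ of $Q_{11}$ vanishes because $\tr M^{11}=0$.
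The order $l^{-10}$ vanishes because $m_9=0$ and $w$ has no part of rank one.
Moreover $Q_7^{(7)}=0$, because $\tr E^7=0$.

\paragraph{Three-form terms}
We have $Q_3(\bm a)=l^{-3}A_3+O(l^{-2})$ and $X=l^{-3}G+O(l^{-2})$.
Only $b$ contributes to $\tr(w\cE^6)$, and $\tr N_3=150$.
The last two terms of eq.~(\ref{eq:LCS}) thus begin at order $l^{-9}$.
Divided by $720$, they give
\begin{equation}
-\frac{105}2\,G\tr(bE^6)-84\,Gu_5-840\,A_3G^2 .
\label{eq:pG}
\end{equation}

\paragraph{Terms without $w$}
Since $m_6=0$ and $m_2=m_5=m_8=1$, the first line of eq.~(\ref{eq:master}), divided by $720$, is
\begin{equation}
\frac1{72}\tr(\mathring RE^9)+2\bar\psi E^8\mathring\DD\psi+480\,u_2u_5 .
\end{equation}

\paragraph{Terms linear in $w$}
A component $N\otimes W$ contributes
\begin{equation}
2\sum_{k=0}^8\left(v^T\eta M^{8-k}NM^kv\right)\bar\psi E^{8-k}WE^k\psi .
\end{equation}
For $N=M^j$ the bracket is $m_{8+j}$.
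For $N=\Pi:=vv^T\eta$ it is $m_{8-k}m_k$, which equals $\epsilon^2$ for $k=1,4,7$ and vanishes otherwise.
Apart from the factor $2$, the matrices $\one$, $M$, $M^2/\epsilon$ and $P$ therefore have sources
$\Sigma_r$, $0$, $\Sigma_r$ and $3\Sigma_r'-\Sigma_r$.
By eq.~(\ref{eq:Sigma}), the sources of $\kappa_1$, $\kappa_2$ and $b$ are
\begin{equation}
-4J-66Y,\qquad J+18Y,\qquad 21\Sigma_5'-\Sigma_5=420\,S_2 .
\end{equation}
The source $S_4$ has cancelled. With eq.~(\ref{eq:S2}), the linear terms add up to
\begin{equation}
2(J+18Y)(\kappa_0)+2J(\kappa_J)+2Y(\kappa_Y)+\frac{105}4u_2\tr(bE^6).
\end{equation}

\paragraph{Terms quadratic in $w$}
For $r=2,5$ define the symmetric form
\begin{equation}
g_r(N,N')=\frac{\sum_kt_k\tr(NM^kN'M^{9-k})}{3\sum_kt_k}.
\end{equation}
The sum $\sum_kt_k$ is $10/9$ for $r=2$ and $2$ for $r=5$.
By eq.~(\ref{eq:tk}), an ordered pair of components contributes $g_2(N,N')(W,W')$ in the first case and $\frac95g_5(N,N')(W,W')$ in the second.

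By cyclicity, $g_r(M^j,N)=\frac13\tr(M^jN)$.
Also $\tr(\Pi M^k\Pi M^{9-k})=m_km_{9-k}$, which vanishes when $3$ divides $k$ and equals $\epsilon$ otherwise.
The table then gives $g_2(\Pi,\Pi)=-\epsilon/15$ and $g_5(\Pi,\Pi)=\epsilon/63$.
It follows that $P$ is orthogonal to every power of $M$, and that $g_r(P,P)=[9g_r(\Pi,\Pi)-2\epsilon]/\epsilon^4$.
The only nonzero products among $\one$, $\epsilon M$, $M^2/\epsilon$ and $P$ are thus
\begin{equation}
g_r(\one,\one)=g_r(\epsilon M,M^2/\epsilon)=1,\qquad g_2(P,P)=\frac p5,\qquad g_5(P,P)=\frac p7 .
\end{equation}
In particular $g_5(N_3,N_3)=2500+7p-88z_3=875/3$, and the quadratic terms are
\begin{equation}
(\kappa_0,\kappa_0)+525\,(b,b)+\frac p5(\kappa_1,\kappa_1)+2z_1(\kappa_1,\kappa_2)+2z_2(\kappa_2,\kappa_2).
\label{eq:pQ}
\end{equation}
Multiplied by $448^2$, the last three coefficients are $241728$, $-126240$ and $16452$.
These are the coefficients of $324\,(\kappa_J,\kappa_J)+896\,(\kappa_J,\kappa_Y)$.

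Adding the four groups of terms, and recombining $\mathring\omega+\kappa_0$ into $\omega$, we obtain eq.~(\ref{eq:Lstar}).

\subsection{Eliminating the auxiliary fields}

The map $(\kappa_1,\kappa_2)\mapsto(\kappa_J,\kappa_Y)$ is invertible, so the quadratic form~(\ref{eq:pQ}) is nondegenerate.
The auxiliary fields are therefore uniquely determined. They fall into three decoupled groups.

The field $\kappa_0$ contributes $-(J+18Y)\cdot(J+18Y)$.

The field $\kappa_Y$ appears linearly, and its equation is $(\kappa_J,\cdot\,)=-448\,Y$.
The last line of eq.~(\ref{eq:Lstar}) thus contributes $324\,Y\cdot Y-896\,J\cdot Y$.

The terms with $b$ are $525\,(b,b)+2S(b)$.
By eq.~(\ref{eq:S2}), $S$ has components $s_a=-120\cdot7!\,\hat G_I$ on the blocks with $|I|=4$, where $\hat G=\sum_I\hat G_Ie^I$.
It vanishes on the other blocks. Eq.~(\ref{eq:inv}) with $d=7$ gives
\begin{equation}
-\frac{S\cdot S}{525}=-\frac{(120\cdot7!)^2}{525\cdot4\cdot8!}\left(\frac{49}6-7\right)\hat G\,{\ast\hat G}=-7!\,\hat G\,{\ast\hat G}.
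\end{equation}

The terms $Y\cdot Y$ cancel. By eqs.~(\ref{eq:JY}) and~(\ref{eq:Fierz}), the remaining quartic terms are
\begin{equation}
-J\cdot J-932\,J\cdot Y+480\,u_2u_5=-J\cdot J+14\,u_1u_6 .
\end{equation}
We have recovered eq.~(\ref{eq:second}) term by term.

It remains to deal with $a$, which enters only through $A_3$.
Its variation gives $\delta A_3=2\tr_{\mathfrak h}(\delta a\,a^2)$.
For regular $a$ the numbers $\tr_{\mathfrak h}(\delta a_\lambda[a_\mu,a_\nu])$, $\mu<\nu$, can be chosen freely.
Hence $\delta A_3$ is arbitrary, and the equation for $a$ is equivalent to that for $A_3$.

Finally, let $\bm J_{AB}$ generate the $\mathfrak{so}(10,2)$ or $\mathfrak{so}(12)$ subalgebra.
The choice $a_\mu=\bm J_{\mu,12}$ is regular and has $A_3=0$.
By the implicit function theorem, the pointwise map $a\mapsto A_3$ has a smooth right inverse near zero, with regular values.
The map is homogeneous of degree three, so a rescaling gives such an inverse on any bounded set of three-forms.
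This completes the proof of Theorem~\ref{thm:main}.

For Corollary~\ref{cor:simple}, embed $\mathfrak h=\mathfrak e_8$ in $\mathfrak{sp}(496)$ through the adjoint representation and its dual,
and let $\tr_{\mathfrak h}$ be the corresponding trace.
In the adjoint representation,
$\operatorname{Tr}\bm f^4=(\operatorname{Tr}\bm f^2)^2/100$ and $\operatorname{Tr}\bm f^6=(\operatorname{Tr}\bm f^2)^3/7200$~\cite{Gre84}.
Hence $\tr_{\mathfrak h}\bm f^4=X^2/200$ and $\tr_{\mathfrak h}\bm f^6=X^3/28800$.
On the subalgebra $\osp{96}\oplus\mathfrak e_8\subset\osp{592}$, the polynomial~(\ref{eq:simple}) then equals $\dd\cL_{\text{CS}}$
plus terms with a factor $\dd Q_3(\bm A)$.
Since $\tr E^3=0$, we have $Q_3(\bm A)=O(l^{-2})$, and the CS forms of those terms are $O(l^{-8})$.
All other components of the connection are included in $\rho$ and $\chi$, and the corollary follows.

\subsection{The obstruction for \osp{32}}

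We now prove Theorem~\ref{thm:nogo}.
For the connections~(\ref{eq:class}), every $Q_3$ is $O(l^{-2})$ and every $Q_7$ is $O(l^{-6})$.
Products of supertraces, from the same or from different copies, are therefore $O(l^{-8})$.
The order $l^{-9}$ is a linear combination of expressions~(\ref{eq:master}).

Absorb $\kappa_0$ into the $w_i$.
By Schur's lemma they range over a space $\bigoplus_rV_r\otimes\Lambda^r\mathbb R^{11}$, $r=1,2,5$, where each $V_r$ is a multiplicity space.
By~\ref{sec:theta}, on each summand the quadratic term is a form on $V_r$ times $(\cdot,\cdot)$,
and the linear term is a functional on $V_r$ times $\Sigma_r$.
If a stationary point exists, the resulting quartic terms are thus
\begin{equation}
\alpha_0\,u_1u_6+\alpha_1\,\Sigma_1\cdot\Sigma_1+\alpha_2\,\Sigma_2\cdot\Sigma_2+\alpha_5\,\Sigma_5\cdot\Sigma_5
\label{eq:quartic}
\end{equation}
for some constants $\alpha_r$.
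They contain no derivatives, so exact forms cannot change them.
By eq.~(\ref{eq:second}), a match would require them to equal
\begin{equation}
\alpha\left(-J\cdot J+14\,u_1u_6-\tfrac{7!}4\,u_2\,{\ast u_2}\right),\qquad\alpha\neq0 .
\label{eq:target}
\end{equation}

To compare these expressions we need a test that all Fierz identities pass.
Let $\mathsf V$ be the space of covectors and $\mathsf S$ that of spinors, and regard $Z=\psi\bar\psi$ as an element of $\Lambda^2\mathsf V\otimes S^2\mathsf S$.
We claim that, if a symmetric bilinear form $B$ satisfies $B(Z,Z)=0$ for all anticommuting $\psi_a^\alpha$, then
\begin{equation}
B(\pi\otimes\gamma,\pi'\otimes\gamma')=B(\pi'\otimes\gamma,\pi\otimes\gamma')
\label{eq:cross}
\end{equation}
for all $\pi,\pi'\in\Lambda^2\mathsf V$ and $\gamma,\gamma'\in S^2\mathsf S$.

Indeed, the forms that are odd under this exchange make up the dual of $\Lambda^2(\Lambda^2\mathsf V)\otimes\Lambda^2(S^2\mathsf S)$.
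This is the irreducible $GL(\mathsf V)\times GL(\mathsf S)$ module with Young diagrams $(2,1,1)$ and $(3,1)$.
It does not occur among the even forms, whose diagrams for $\mathsf V$ are $(2,2)$ and $(1,1,1,1)$.
Evaluation on $Z_{ab}^{\alpha\beta}=\psi_a^\alpha\psi_b^\beta+\psi_a^\beta\psi_b^\alpha$ is equivariant.
It is nonzero on the odd module, because
\begin{equation}
Z_{12}^{11}Z_{13}^{12}-Z_{13}^{11}Z_{12}^{12}=4\,\psi_1^1\psi_2^1\psi_1^2\psi_3^1 .
\end{equation}
Its kernel therefore consists of even forms, as claimed.

Apply eq.~(\ref{eq:cross}) to the difference of~(\ref{eq:quartic}) and~(\ref{eq:target}), identifying $S^2\mathsf S$ with the Dirac matrices of ranks $1$, $2$ and $5$.
If $\gamma$ and $\gamma'$ both have rank five, only $Y\cdot Y$ and $S_4\cdot S_4$ contribute.
If both have rank one, only $J\cdot J$ does.

Up to a phase, $e^ae^c\otimes\Gamma_L$ equals $\Gamma_I^{-1}\theta_a\theta_c$, where $I$ is $L\triangle\{a,c\}$ or its complement.
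Substituting it for $\psi\bar\psi$ in eq.~(\ref{eq:Sj}) gives a source supported on the single block $I$.
For the one value of $j$ allowed by the degrees,
\begin{equation}
\tr\left(\beta x^jy^{8-j}\theta_a\theta_c\right)=32\,j!\,(8-j)!\,\vol\sum_{f\neq a,c}\beta_f .
\end{equation}
Suppose that two such sources involve $s$ variables each, of which $o$ are common to both.
By eq.~(\ref{eq:inv}), their product is $s^2/(d-1)-o$ times a nonzero factor whose modulus depends only on $j$.
We use three tests, and list this number for each side of eq.~(\ref{eq:cross}).
\begin{center}
\small
\begin{tabular}{llllll}
\toprule
$\pi,\ \pi'$&$\gamma,\ \gamma'$&side&block $I$&term&$s^2/(d-1)-o$\\
\midrule
$e^1e^2,\ e^1e^3$&$\Gamma_{24567},\ \Gamma_{34567}$&left&$\{2,3,8,9,10,11\}$&$S_4\cdot S_4$&$25/5-4=1$\\
&&right&$\{8,9,10,11\}$&$S_4\cdot S_4$&$25/6-4=1/6$\\
\midrule
$e^1e^2,\ e^6e^7$&$\Gamma_{12345},\ \Gamma_{34567}$&left&$\{3,4,5\}$&$Y\cdot Y$&$9/2-3=3/2$\\
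&&right&$\{8,9,10,11\}$&$S_4\cdot S_4$&$25/6-3=7/6$\\
\midrule
$e^1e^2,\ e^1e^3$&$\Gamma_3,\ \Gamma_2$&left&$\{1,2,3\}$&$J\cdot J$&$1/2-0=1/2$\\
&&right&$\{1\}$&$J\cdot J$&$81/9-8=1$\\
\bottomrule
\end{tabular}
\end{center}

In the first test the two numbers have different moduli, so $\alpha_5=0$.
The second test then gives $\alpha_2=0$.
The coefficient of $J\cdot J$ in the difference is now $\alpha$, and the third test forces $\alpha=0$.
This contradiction proves Theorem~\ref{thm:nogo}.

\end{document}
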